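\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\proof}{\par{\bf Proof.~}}

\title{Single-Error-Correcting Codes\\ Close to Perfect for Every Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every prime power $q$, both the largest single-error-correcting code and the
smallest radius-$1$ covering code of length $n$ over $q$ symbols have
$\frac{q^n}{1+(q-1)n}\,(1+O(n^{-0.19}))$ words. The error term known since 1988 was
$O(\log\log n/\log n)$. A binary perfect code of length $2^k-1$, $k\geq5$, stops
being optimal after at most $2^{k/2+1}$ shortenings.
\end{abstract}

A binary perfect code with distance $3$ has length $2^k-1$, and for these lengths the
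supply of such codes is enormous \cite{Vas,KA}. Those that become linear over $Z_4$
after extension were classified by Krotov \cite{Kro}. For any other length $n$ the
sphere-packing bound $2^n/(n+1)$ cannot be attained, and linearity does not help to
approach it. The cardinality of a linear or $Z_4$-linear code is a power of two, so
such a code never beats the shortened Hamming code, which can miss the bound by a factor
close to $2$. Two questions arise. How close to perfect can a code of arbitrary length
be? How many times can a perfect code be shortened before it stops being optimal?

Let $A_q(n,d)$ be the largest cardinality of a $q$-ary code of length $n$ with distance
$d$, and let $K_q(n)$ be the smallest cardinality of a $q$-ary code of length $n$ with
covering radius at most $1$. Kabatyanskii and Panchenko \cite{KP} proved that for a fixed
prime power $q$ both $A_q(n,3)$ and $K_q(n)$ are equal to
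\begin{equation}\label{eq:kp}
\frac{q^n}{1+(q-1)n}\left(1+O\Big(\frac{\log\log n}{\log n}\Big)\right)
\end{equation}
(see also \cite{CHLL}). As far as we know, this error term has not been improved since.
\"Osterg\aa rd \cite{Ost} showed that the binary space of length $n$ can be
partitioned into $(1+o(1))n$ codes with distance $3$.

The second question was posed by Etzion and Vardy \cite{EV98}. Let $s_k$ be the largest
number such that $A_2(2^k-1-t,3)=2^{2^k-1-t-k}$ for all $t\leq s_k$. Best and Brouwer
\cite{BB} proved that $s_k\geq3$. The codes of Sloane and Whitehead \cite{SW} give
$s_k<2^{k-2}$, and (\ref{eq:kp}) gives $s_k=O(2^k\log k/k)$.

The aim of this work is to obtain a power saving in both problems.
In \S\,\ref{s:pack} and \S\,\ref{s:cov} we construct explicit partitions of the space into
distance-$3$ codes and into covering codes.
In \S\,\ref{s:par} we choose their parameters and replace the error term in
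(\ref{eq:kp}) by $O(n^{-0.19})$, for all lengths.
In \S\,\ref{s:short} we use a different construction to show that $s_k<2^{k/2+1}$.

Neither problem is closed by these results. We do not determine the true order of the
error term, and we do not know whether $s_k$ is bounded.

\subsection{Remarks on related work}

The constructions of \S\,\ref{s:pack} and \S\,\ref{s:cov} develop the idea of \cite{KP}.
There a word is cut into blocks, and the $q^s$ possible syndromes of a block are read as
symbols of an outer Hamming code over a field whose order is close to $q^s$. Lengths far
from the powers of $q$ are then reached only through high powers of this order. This
keeps the blocks short and leads to the logarithmic error.

We split a syndrome into two labels. One goes to an outer Hamming code of redundancy $2$,
and the other to a single check modulo an arbitrary number. The order of the outer field
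is then no longer tied to $q^s$. The use of one check to find the block and another to
find the position in it goes back to the product constructions of perfect codes
\cite{Phelps,Mollard}; see also \cite[\S\,5]{Kro}. For packings, an error that leaves the
first label unchanged would be fatal. We exclude such errors by listing the syndromes in
a Gray order and discarding a small set of coordinates.

In \S\,\ref{s:short} we switch components of the Hamming code, a method that originates
in \cite{Vas} and was developed in \cite{EV94,PL}. The new point is that components which
cannot be switched simultaneously in the Hamming code may become compatible after
shortening. Switching enough of them frees whole balls.

\section{Basic notions and notation}\label{s:not}

Throughout, $q$ is a fixed prime power and $F_q$ is the field of order $q$. The constants
in $O(\cdot)$ may depend on $q$. The {\it distance} between two words of $F_q^n$ is the
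number of positions in which they differ, and the {\it weight} of a word is its distance
from the zero word. A set $C\subseteq F_q^n$ is a {\it distance-$d$ code} if any two of
its words are at distance at least $d$. It is a {\it covering code} if every word of
$F_q^n$ is at distance at most $1$ from $C$. A ball of radius $1$ contains
$$V_q(n)=1+(q-1)n$$
words. We will use the well-known equality $A_2(n-1,3)=A_2(n,4)$.

Let $\chi_q(n)$ be the smallest number of distance-$3$ codes into which $F_q^n$ can be
partitioned. Let $\delta_q(n)$ be the largest number of covering codes into which it can
be partitioned.

\begin{proposition}\label{p:triv}
{\rm a)} $\displaystyle\frac{q^n}{\chi_q(n)}\leq A_q(n,3)\leq\frac{q^n}{V_q(n)}\leq
K_q(n)\leq\frac{q^n}{\delta_q(n)}$.\\[1ex]
{\rm b)} The functions $\chi_q(n)$ and $\delta_q(n)$ are nondecreasing in $n$.
\end{proposition}

\proof
a) The two middle inequalities are the sphere-packing and the sphere-covering bounds.
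The outer ones follow by taking the largest, respectively the smallest, class of a
partition.

b) Fixing the last symbol turns a partition of $F_q^{n+1}$ into distance-$3$ codes into
such a partition of $F_q^n$. Replacing every class $C$ by $C\times F_q$ turns a partition
of $F_q^n$ into covering codes into such a partition of $F_q^{n+1}$.
Proposition~\ref{p:triv} is proved.

\begin{lemma}[Gray order]\label{l:gray}
The words of $F_q^r$ can be listed so that any two consecutive words differ in exactly
one position.
\end{lemma}

\proof
For $r=0$ there is nothing to prove. To pass from $r$ to $r+1$, write the list $q$ times,
alternately forward and backward, and append a different symbol to the words of each
copy. Lemma~\ref{l:gray} is proved.

\medskip
The only deep result that we need is the following theorem of Baker, Harman, and Pintz.

\begin{lemma}[\cite{BHP}]\label{l:bhp}
For all sufficiently large $x$, the interval $[x-x^{0.525},x]$ contains a prime.
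\end{lemma}

For a prime $p$, we denote by $\gamma_0,\ldots,\gamma_p$ the vectors
$(1,0),(1,1),\ldots,(1,p-1),(0,1)$ of $F_p^2$. Any two of them are linearly independent,
and every vector of $F_p^2$ is a multiple of one of them.

\section{A construction of partitions into distance-$3$ codes}\label{s:pack}

Let $s$ be a positive integer, let $p$ be a prime, and put $m=\lceil q^s/p\rceil$.
Let $a$ be the least nonnegative integer with $q^a\geq m$; clearly, $a\leq s$. Put
$$B=F_q^{s-a}\times F_q^a,\qquad
D=\{(y,w)\in B:\ \mbox{the weight of $y$ is at most $1$}\}.$$
Then
\begin{equation}\label{eq:D}
|D|=q^a\big(1+(q-1)(s-a)\big)\leq q^2ms,
\end{equation}
because $q^a<qm$ and $1+(q-1)s\leq qs$.

\begin{proposition}\label{p:lab}
There are maps $u:B\to F_p$ and $v:B\to Z_m$ with the following properties.\\
{\rm a)} The pair $(u(\beta),v(\beta))$ determines $\beta$.\\
{\rm b)} If $u(\beta)=u(\beta')$, then $\beta-\beta'\in D$.
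\end{proposition}

\proof
Let $y_0,y_1,\ldots$ be a list of $F_q^{s-a}$ as in Lemma~\ref{l:gray}. Number the
elements of $B$ from $0$ to $q^s-1$ so that the set $\{y_i\}\times F_q^a$ receives the
numbers from $iq^a$ to $(i+1)q^a-1$. Let $u(\beta)$ and $v(\beta)$ be the quotient and the
remainder of the number of $\beta$ on division by $m$. Since $pm\geq q^s$, the quotient
lies in $\{0,\ldots,p-1\}$, and we regard it as an element of $F_p$. Property a) is clear.

Suppose that $\beta=(y_i,w)$ and $\beta'=(y_j,w')$ have the same quotient. Their numbers
differ by less than $m\leq q^a$, so $|i-j|\leq1$. Hence $y_i-y_j$ has weight at most $1$.
Proposition~\ref{p:lab} is proved.

\medskip
The set $D$ contains zero and is closed under multiplication by scalars. So $B\setminus D$
consists of the nonzero vectors of
$$l=\frac{q^s-|D|}{q-1}$$
one-dimensional subspaces. Assume that $l>0$, and choose generators $h_1,\ldots,h_l$ of
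these subspaces. The {\it syndrome} of a word $x=(x_1,\ldots,x_l)\in F_q^l$ is
$$\sigma(x)=x_1h_1+\ldots+x_lh_l\in B.$$

\begin{proposition}\label{p:block}
Let $x,x'\in F_q^l$.\\
{\rm a)} If $x$ and $x'$ are at distance $1$ or $2$, then $\sigma(x)\neq\sigma(x')$.\\
{\rm b)} If $x$ and $x'$ are at distance $1$, then $u(\sigma(x))\neq u(\sigma(x'))$.
\end{proposition}

\proof
Claim a) holds because the vectors $h_i$ are nonzero and pairwise linearly independent.
In b), the difference $\sigma(x)-\sigma(x')$ is a nonzero multiple of some $h_i$. It lies
outside $D$, and Proposition~\ref{p:lab}b) applies. Proposition~\ref{p:block} is proved.

\medskip
We write a word of length $(p+1)l$ as $x=(x^0,\ldots,x^p)$ with blocks $x^j\in F_q^l$, and
define
\begin{equation}\label{eq:Phi}
\Phi(x)=\Big(\sum_{j=0}^{p}u(\sigma(x^j))\,\gamma_j,\ \ \sum_{j=0}^{p}v(\sigma(x^j))\Big)
\in F_p^2\times Z_m .
\end{equation}

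\begin{theorem}\label{t:pack}
Every set $\Phi^{-1}(c)$ is a distance-$3$ code. Consequently,
$$\chi_q\Big((p+1)\frac{q^s-|D|}{q-1}\Big)\leq p^2\lceil q^s/p\rceil .$$
\end{theorem}

\proof
Let $x$ and $y$ be at distance $1$ or $2$. We have to show that $\Phi(x)\neq\Phi(y)$.

Suppose that $x$ and $y$ differ only in the block $j$. By Propositions~\ref{p:block}a)
and~\ref{p:lab}a), at least one of the labels $u$, $v$ of this block changes. If $u$
changes, then the first component of $\Phi$ changes by a nonzero multiple of $\gamma_j$.
If $v$ changes, then the second component changes.

Otherwise $x$ and $y$ differ in two blocks $j$ and $j'$, in one position each. By
Proposition~\ref{p:block}b), the first component of $\Phi$ changes by
$\lambda\gamma_j+\lambda'\gamma_{j'}$ with nonzero $\lambda,\lambda'\in F_p$. This vector
is nonzero because $\gamma_j$ and $\gamma_{j'}$ are linearly independent.
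Theorem~\ref{t:pack} is proved.

\medskip
For example, take $q=2$, $s=10$, and $p=149$. Then $m=7$, $a=3$, $|D|=64$, and $l=960$.
The space of length $144000$ is partitioned into at most $155407$ distance-$3$ codes,
whereas a linear distance-$3$ code of this length has at least $262144$ cosets.

\section{A construction of partitions into covering codes}\label{s:cov}

For coverings no coordinates have to be discarded. Let $p\leq q^s$ be a prime, and now put
$$m=\lfloor q^s/p\rfloor,\qquad l=\frac{q^s-1}{q-1},\qquad B=F_q^s .$$
Let $h_1,\ldots,h_l$ generate all the one-dimensional subspaces of $B$, and define
$\sigma$ as before. Since $pm\leq q^s$, we can choose $u:B\to F_p$ and $v:B\to Z_m$ so that
the pair $(u,v)$ maps $B$ onto $F_p\times Z_m$. With these data, define $\Phi$ by
(\ref{eq:Phi}).

\begin{theorem}\label{t:cov}
For every $c\in F_p^2\times Z_m$, the set $\Phi^{-1}(c)$ is a covering code. Consequently,
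$$\delta_q\Big((p+1)\frac{q^s-1}{q-1}\Big)\geq p^2\lfloor q^s/p\rfloor .$$
\end{theorem}

\proof
Let $x$ be any word. We can write $c-\Phi(x)=(\lambda\gamma_j,\mu)$ for some $j$, some
$\lambda\in F_p$, and some $\mu\in Z_m$. Choose $\beta\in B$ with
$$u(\beta)=u(\sigma(x^j))+\lambda,\qquad v(\beta)=v(\sigma(x^j))+\mu .$$
The vector $\beta-\sigma(x^j)$ is a multiple of some $h_i$. So we can give the block $x^j$
the syndrome $\beta$ by changing at most one symbol. The resulting word lies in
$\Phi^{-1}(c)$. Theorem~\ref{t:cov} is proved.

\section{The bounds for an arbitrary length}\label{s:par}

\begin{theorem}\label{t:main}
Let $0<\theta<1$, and suppose that $p'-p=O(p^\theta)$ for consecutive primes $p<p'$. Then
$$\chi_q(n)\leq(q-1)n+O\big(n^{2/(3-\theta)}\big),\qquad
\delta_q(n)\geq(q-1)n-O\big(n^{2/(3-\theta)}\big).$$
\end{theorem}

\proof
We may assume that $n$ is large. Put $N=(q-1)n$ and $\alpha=1/(3-\theta)$, so that
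$1/3<\alpha<1/2$. Let $b=q^s$ be the least power of $q$ with $b\geq N^{1-\alpha}$, and put
$x=N/b$. Then $N^\alpha/q<x\leq N^\alpha$. Since $1-\alpha(1-\theta)=2\alpha$, we have
\begin{equation}\label{eq:err}
bx^\theta+x^2=Nx^{\theta-1}+x^2=O(N^{2\alpha}).
\end{equation}

For the first bound, let $p$ be the least prime with $p\geq x+2q^2s$. As
$s=O(\log N)=O(x^\theta)$, we have $p=x+O(x^\theta)$. As $\alpha<1/2$, we also have
$p\leq b$. Hence $m=\lceil b/p\rceil\leq2b/p$, and (\ref{eq:D}) gives $p|D|\leq2q^2sb$.
Therefore
$$(p+1)(b-|D|)\geq pb-p|D|\geq b(p-2q^2s)\geq bx=N .$$
So $l>0$, and the length in Theorem~\ref{t:pack} is at least $n$. By
Proposition~\ref{p:triv}b) and (\ref{eq:err}),
$$\chi_q(n)\leq p^2\lceil b/p\rceil\leq pb+p^2=N+O(bx^\theta+x^2)=N+O(N^{2\alpha}).$$

For the second bound, let $p$ be the largest prime with $p\leq x-1$. Then
$p=x-O(x^\theta)$ and $p\leq b$. Since $(p+1)(b-1)\leq xb=N$, the length in
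Theorem~\ref{t:cov} is at most $n$. By Proposition~\ref{p:triv}b) and (\ref{eq:err}),
$$\delta_q(n)\geq p^2\lfloor b/p\rfloor\geq pb-p^2=N-O(N^{2\alpha}).$$
Theorem~\ref{t:main} is proved.

\medskip
By Lemma~\ref{l:bhp} we may take $\theta=0.525$, and $2/2.475<0.81$. Together with
Proposition~\ref{p:triv}a), this gives our main result.

\begin{corollary}\label{c:main}
For every prime power $q$, both $\chi_q(n)$ and $\delta_q(n)$ are equal to
$V_q(n)+O(n^{0.81})$, and
$$\frac{q^n}{V_q(n)}\big(1-O(n^{-0.19})\big)\leq A_q(n,3)\leq\frac{q^n}{V_q(n)}
\leq K_q(n)\leq\frac{q^n}{V_q(n)}\big(1+O(n^{-0.19})\big).$$
\end{corollary}

For $q=2$, the numbers $K_2(n)$, $\delta_2(n)$, and $\chi_2(n)$ are the domination number
of the $n$-cube, its domatic number, and the chromatic number of its square. For $q=3$,
finding $K_3(n)$ is the football pool problem.

\begin{remark}\rm
If the gaps between primes are $p^{o(1)}$, as conjectured, then Theorem~\ref{t:main} gives
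the relative error $n^{-1/3+o(1)}$.
\end{remark}

\section{The nonoptimality of shortened perfect codes}\label{s:short}

Corollary~\ref{c:main} already gives $s_k=O(2^{0.81k})$. In this section we lower the
exponent to $1/2$. Let $k\geq5$, $r=\lceil(k+1)/2\rceil$, and $t=2^r$. Then
\begin{equation}\label{eq:t}
8\leq t\leq2^{k-2},\qquad 2^k/t\leq t/2 .
\end{equation}

Let $G$ be an elementary Abelian group of order $2^k$, and let $Z$ be a subgroup of order
$t$. Put $X=G\setminus Z$ and $n=|X|=2^k-t$. The cosets of $Z$ contained in $X$ will be
called {\it blocks}. By (\ref{eq:t}), there are at least $3$ and fewer than $t/2$ blocks.

We identify binary words of length $n$ with subsets of $X$, and write $\oplus$ for the
symmetric difference. For $c\subseteq G$ and $g\in G$, we denote by $c+g$ the translate of
$c$, and by $\sigma(c)$ the sum of the elements of $c$. All the words below have even size,
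so all distances are even. If two words $c$ and $c'$ are at distance $2$, then
\begin{equation}\label{eq:two}
c\oplus c'=\{y,\,y+\sigma(c)+\sigma(c')\}\quad\mbox{for some }y\in X .
\end{equation}
In particular, the even words with a given value of $\sigma$ form a distance-$4$ code.

The auxiliary code in the next statement is the extended triple-error-correcting BCH code.

\begin{proposition}\label{p:bch}
There is a linear code $U_0$ of subsets of $Z$ with $|U_0|\geq2^{t-3r-1}$ that is invariant
under the translations by elements of $Z$. Every nonempty $c\in U_0$ has even size,
$|c|\geq8$, and $\sigma(c)=0$.
\end{proposition}

\proof
Make $Z$ a field with the given addition. Let $U_0$ consist of the subsets $c$ with
$\sum_{z\in c}z^e=0$ for $e=0,1,\ldots,6$, where $0^0=1$. The equations for $e=0,1$ say
that $|c|$ is even and $\sigma(c)=0$. Invariance follows from the binomial formula. By the
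Vandermonde determinant, no nonempty set of at most $7$ elements belongs to $U_0$. The
equations for $e=2,4,6$ are the squares of those for $e=1,2,3$, so $U_0$ is defined by at
most $1+3r$ binary linear equations. Proposition~\ref{p:bch} is proved.

\medskip
Let $U$ be the set of words $c\subseteq X$ such that $(c+g)\cap Z\in U_0$ for all $g\in X$.
By the invariance of $U_0$, this is one condition for each block. So $U$ is a linear code
of cardinality $|U_0|^{2^k/t-1}$. The part of a word of $U$ in any block has even size and
sum zero, and is either empty or of size at least $8$. In particular, $\sigma=0$ on $U$.

Fix a nonzero $a\in Z$, and let $H$ be the set of even words $c\subseteq X$ with
$\sigma(c)=a$. It contains the words $\{i,i+a\}$, $i\in X$. So it is a coset of the
$t$ times shortened extended Hamming code, and $|H|\geq2^{n-k-1}$. We will modify $H$,
without decreasing its size, so that the whole of $U$ can be added.

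The group $Z$ splits into $t/2$ pairs $\{z,z+a\}$. Assign one such pair to every block,
with different pairs for different blocks. Let $I$ contain exactly one element of every
pair $\{i,i+a\}\subseteq X$. For $i\in I$, let $z_i$ be an element of the pair assigned to
the block $Z+i$, and put
$$g_i=i+z_i\in Z+i .$$
A word of the form $\{y,y+g_i\}\subseteq X$ will be called a {\it $g_i$-pair}. No $g_i$-pair
meets the block $Z+i$, since otherwise its second element would lie in $Z$. On the other
hand, every element of any other block belongs to a $g_i$-pair.

Let $P_i$ be the linear span of $U$ and all $g_i$-pairs. On the coset
$\{i,i+a\}\oplus P_i$ the function $\sigma$ takes the values $a$ and $a+g_i$. Denote the
corresponding parts of this coset by $E_i$ and $O_i$. Adding a fixed $g_i$-pair
interchanges them. Thus
\begin{equation}\label{eq:EO}
E_i\subseteq H,\qquad |E_i|=|O_i| .
\end{equation}

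\begin{proposition}\label{p:H}
Let $h\in H$ and $i\in I$.\\
{\rm a)} If $h$ is at distance $2$ from a word of $O_i$, then $h\in E_i$.\\
{\rm b)} If $h$ is at distance $2$ from a word of $U$, then $h\in E_j$ for some $j\in I$.
\end{proposition}

\proof
a) By (\ref{eq:two}), the two words differ by a $g_i$-pair. Hence
$h\in\{i,i+a\}\oplus P_i$, and $\sigma(h)=a$ gives $h\in E_i$.

b) By (\ref{eq:two}), the two words differ by $\{j,j+a\}$ for some $j\in I$. Hence
$h\in\{j,j+a\}\oplus U\subseteq E_j$. Proposition~\ref{p:H} is proved.

\begin{proposition}\label{p:UO}
For every $i\in I$, the distance between $U$ and $O_i$ is at least $4$.
\end{proposition}

\proof
Let $c$ be the symmetric difference of a word of $U$ and a word of $O_i$. Then $c\in O_i$.
The $g_i$-pairs avoid the block $Z+i$. So the part of $c$ in this block is the symmetric
difference of $\{i,i+a\}$ and the corresponding part of a word of $U$. It has at least
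$2$ elements, and their sum is $a$. Since $\sigma(c)=a+g_i\neq a$, the word $c$ also has an
element outside this block. As $|c|$ is even, $|c|\geq4$. Proposition~\ref{p:UO} is proved.

\begin{proposition}\label{p:OO}
For different $i,j\in I$, the distance between $O_i$ and $O_j$ is at least $4$.
\end{proposition}

\proof
Let $c$ be the symmetric difference of a word of $O_i$ and a word of $O_j$. Then
\begin{equation}\label{eq:c}
c=\{i,i+a,j,j+a\}\oplus c_0\oplus c_1,
\end{equation}
where $c_0\in U$, and $c_1$ is a symmetric difference of some $g_i$-pairs and $g_j$-pairs.

Suppose first that $i$ and $j$ lie in the same block. Then $c_1$ avoids this block, and
$c_0$ has either no elements or at least $8$ elements in it. Hence $c$ has at least $4$
elements in this block.

Now let $i$ and $j$ lie in different blocks. Then $g_i$, $g_j$, and $g_i+g_j$ all belong to
$X$. Put $W=\{0,g_i,g_j,g_i+g_j\}$, and for a word $x\subseteq X$ define
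$$\pi(x)=\bigoplus_{w\in W}\big((x+w)\cap Z\big).$$
Equivalently, $\pi(x)$ is the set of $z\in Z$ for which $|x\cap(z+W)|$ is odd. The map
$\pi$ is linear and has the following three properties.
\begin{itemize}
\item It sends every pair $\{y,y+w\}$ with nonzero $w\in W$ to the empty set.
\item It sends $U$ into $U_0$, by the definition of $U$.
\item It sends $\{i,i+a\}$ to $\{z_i,z_i+a\}$, and $\{j,j+a\}$ to $\{z_j,z_j+a\}$. Indeed,
$i+g_i=z_i$, and $g_i$ is the only element of $W$ in the block of $i$; similarly for $j$.
\end{itemize}
Assume that $|c|<4$. Since $\sigma(c)=g_i+g_j\neq0$, we have $c=\{y,y+g_i+g_j\}$ for some
$y$. Applying $\pi$ to (\ref{eq:c}), we get
$$\{z_i,z_i+a\}\oplus\{z_j,z_j+a\}=\pi(c_0)\in U_0 .$$
The two pairs on the left are assigned to different blocks, so they are disjoint. Thus
$U_0$ contains a word of size $4$, contrary to Proposition~\ref{p:bch}.
Proposition~\ref{p:OO} is proved.

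\begin{theorem}\label{t:short}
The set
$$C=\Big(H\setminus\bigcup_{i\in I}E_i\Big)\ \cup\ \bigcup_{i\in I}O_i\ \cup\ U$$
is a distance-$4$ code of length $n=2^k-t$, and
$$|C|\geq2^{n-k-1}+|U_0|^{2^k/t-1}\geq2^{n-k-1}+2^{n-O(\sqrt n\log n)} .$$
\end{theorem}

\proof
The function $\sigma$ is constant on each of the sets $H$, $U$, and $O_i$, so each of them
is a distance-$4$ code. Its value $a$ on $H$ differs from its values on $U$ and $O_i$, so
these sets are disjoint from $H$. By Proposition~\ref{p:H}, they are at distance at least
$4$ from $H\setminus\bigcup E_i$. By Propositions~\ref{p:UO} and~\ref{p:OO}, they are at
distance at least $4$ from one another. Therefore $C$ is a distance-$4$ code, and the union
defining it is disjoint. By (\ref{eq:EO}),
$$|C|\geq|H|-\sum_{i\in I}|E_i|+\sum_{i\in I}|O_i|+|U|=|H|+|U| .$$
Finally, $\log_2|U|\geq(2^k/t-1)(t-3r-1)\geq n-(3r+1)t/2$, where $t=O(\sqrt n)$ and
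$r=O(\log n)$. Theorem~\ref{t:short} is proved.

\medskip
Since $A_2(n-1,3)=A_2(n,4)$, the code obtained by shortening a perfect code of length
$2^k-1$ exactly $t$ times is not optimal.

\begin{corollary}\label{c:short}
For every $k\geq5$ we have $s_k<2^{\lceil(k+1)/2\rceil}\leq2^{k/2+1}$.
\end{corollary}

The first value of $k$ for which this improves the bound $s_k<2^{k-2}$ is $k=7$. There
$t=16$ and $|U_0|=2^5$, so
$$A_2(111,3)\geq2^{104}+2^{35},$$
while the shortened Hamming code of length $111$ has $2^{104}$ words.

\begin{remark}\rm
Every block has $t$ positions and needs its own pair of deleted positions. This is why the
construction requires $t$ to be of order at least $2^{k/2}$.
\end{remark}

\end{document}
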